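\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Bk}{\mathbf{k}}
\newcommand{\Apl}{A_{PL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\quism}{\xrightarrow{\ \simeq\ }}
\newcommand{\leftquism}{\xleftarrow{\ \simeq\ }}

\begin{document}

\title[The DG-module model for configuration spaces]{A short proof of the Lambrechts--Stanley DG-module model for configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed oriented triangulated manifold with a Poincar\'e duality model $A$. Lambrechts and Stanley showed that an explicit algebra $F(A,k)$ is a $\Sigma_k$-equivariant DG-module model of the space of configurations of $k$ points in $M$. We give a short proof of their theorem in its full generality. It rests on an embedding of $F(A,k)$ in the tensor product of Arnold's algebra with $A^{\otimes k}$.
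\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented triangulated $m$-manifold, and write
$$F(M,k):=\{(x_1,\dots,x_k)\in M^k : \text{the $x_i$ are pairwise distinct}\}$$
for its ordered configuration space. One would like to know how much of this space is determined by the homotopy type of $M$. The lens spaces of Longoni and Salvatore \cite{LoSa} show that its homotopy type is not determined in general. For simply connected $M$ it is conjectured to be; see \cite{Id2} for recent progress. When $M$ is a smooth complex projective variety, Kriz \cite{Kr}, building on work of Fulton and MacPherson \cite{FM}, described the rational homotopy type of $F(M,k)$ by a small commutative differential graded algebra (CDGA).

Lambrechts and Stanley \cite{LS} extended Kriz's construction. Let $\Apl$ be Sullivan's functor of polynomial forms, and suppose given CDGA quasi-isomorphisms $\Apl(M)\leftarrow R\to A$, where $A$ is a connected Poincar\'e duality CDGA. These exist whenever $M$ is simply connected \cite{LSPD}. The diagonal class of $A$ gives elements $\Delta_{ij}\in A^{\otimes k}$, and one sets
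$$F(A,k):=\left(\frac{A^{\otimes k}\otimes\wedge(g_{ij})}{(g_{ij}^2,\ \text{Arnold and symmetry relations})},\ dg_{ij}=\Delta_{ij}\right);$$
see Definition \ref{D:F}. The main theorem of \cite{LS} says that $F(A,k)$ and $\Apl(F(M,k))$ are weakly equivalent as $R^{\otimes k}$-DGmodules with an action of the symmetric group $\Sigma_k$. The purpose of this paper is to give a short proof of that result (Theorem \ref{T:main}), under the same hypotheses.

The proof comes from one formula. Let $E$ be Arnold's algebra, with its generators $e_{ij}=e_{ji}$ placed in degree $-1$ and with $de_{ij}=1$. Then
\begin{equation}\label{E:key}
g_{ij}\longmapsto e_{ij}\otimes\Delta_{ij}
\end{equation}
embeds $F(A,k)$ in $E\otimes A^{\otimes k}$, whatever the parity of $m$. This is a map of algebras, so compatibility with the differential, with the module structure and with $\Sigma_k$ need only be checked on generators, where it is evident. Its image has a description that makes sense for $R$, for forms on $M^k$, and for simplicial chains of $M^k$. For chains one sees, one simplex at a time, that it computes the homology of $M^k$ relative to the diagonals: the only reason is that $de_{ij}=1$. Poincar\'e duality for the open manifold $F(M,k)$ finishes the proof.

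Much of this has antecedents. The overall strategy, which is to resolve the union of the diagonals, change the CDGA and dualize, is that of \cite{LS}, and goes back to Bendersky and Gitler \cite{BG}. We also take from \cite{LS} the orientation-twisted action on duals and the averaging of the orientation form. The basis of $E$ is due to Arnold \cite{Ar}, and its acyclic differential to Orlik and Solomon \cite{OS}. Resolving the diagonals by $E$, as we do in Proposition \ref{P:res}, is a chain version of Getzler's resolution of sheaves \cite{Ge}; see \cite{Pe,CLW,Za} for generalizations. The duality between the Bendersky--Gitler complex and Kriz's complex was studied by F\'elix and Thomas \cite{FT} and by B\"okstedt and Minuz \cite{BM}. Lemmas \ref{L:Delta} and \ref{L:forest} are known facts on Frobenius algebras; compare \cite[\S 3]{LS} and \cite[\S 4]{BM}. None of these results is assumed below. We use only the basic properties of $\Apl$ and textbook algebraic topology.

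What we add is the embedding \eqref{E:key}, of which we know no earlier use, and the shortcuts that it allows. In \cite{LS} the comparison with $F(A,k)$ takes ten lemmas. The comparison map involves recursively defined signs, and an argument adapted from \cite{FT} shows that it is a quasi-isomorphism. A comparison of this kind is also what remains to be done, together with the module structure, if one starts from the sheaf-theoretic complexes of \cite{Ge,Pe}. Here the comparison is an isomorphism, and there are no signs to choose. We also need no sheaves, cubical diagrams, Mayer--Vietoris induction, equivariant regular neighborhoods or strictly excisive cochain functor. We say nothing about the product on $\Apl(F(M,k))$. By much longer arguments, $F(A,k)$ is known to be a CDGA model over $\mathbb R$ for smooth simply connected $M$ \cite{Id,CW}; see \cite{Wi} for rational models in the parallelized case.

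The paper is arranged as follows. Section \ref{S:not} fixes conventions on duals, forms and partitions. Section \ref{S:F} defines $F(A,k)$ and studies products of diagonal classes. Section \ref{S:E} introduces $E$ and determines the image of \eqref{E:key}. Section \ref{S:L} contains the topology, and Section \ref{S:main} the proof of the theorem. In the last section we remove only some of the diagonals.

\section{Notation}\label{S:not}

We work over a field $\Bk$ of characteristic zero, fix $k\geq1$, and put $n=mk$. Complexes are $\mathbb Z$-graded, differentials have degree $+1$, and $|x|$ is the degree of $x$. Tensor products obey the Koszul sign rule. A \emph{$\Sigma_k$-CDGA} is a CDGA $C$ on which $\Sigma_k$ acts by automorphisms. A \emph{$\Sigma_k$-$C$-DGmodule} is a DGmodule with an action by chain maps such that $\sigma(xc)=\sigma(x)\sigma(c)$. Two of these are \emph{weakly equivalent} if they are joined by a zigzag of equivariant $C$-linear quasi-isomorphisms.

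The \emph{dual} of a complex $V$ is defined by $(V^\vee)^p=\Hom(V^{n-p},\Bk)$ and $(d\phi)(v)=-(-1)^{|\phi|}\phi(dv)$. Dualizing preserves quasi-isomorphisms. We regard the dual of a quotient of $V$ as a subcomplex of $V^\vee$. If $V$ is a left $\Sigma_k$-$C$-DGmodule, then $V^\vee$ is a right one, with
$$(\phi c)(v)=\phi(cv),\qquad (\sigma\phi)(v)=\sgn(\sigma)^m\phi(\sigma^{-1}v).$$
A \emph{trace} on $V$ is an invariant cocycle $\epsilon\in(V^\vee)^0$, that is, a linear form on $V^n$ with $\epsilon\circ d=0$ and $\epsilon\circ\sigma=\sgn(\sigma)^m\epsilon$. A trace gives a morphism of $\Sigma_k$-$C$-DGmodules
$$\theta_\epsilon\colon C\to V^\vee,\qquad c\mapsto\epsilon c .$$

We use the following properties of Sullivan's functor \cite[\S\S 10 and 12]{FHT}.
\begin{itemize}
\item[(S1)] For $Y\subset X$, the restriction $\Apl(X)\to\Apl(Y)$ is onto. Its kernel is denoted by $\Apl(X,Y)$.
\item[(S2)] Integration over simplices satisfies Stokes' formula and induces a natural isomorphism $H^*(\Apl(X,Y))\cong H^*(X,Y;\Bk)$, compatible with products.
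\item[(S3)] For a finite polyhedron $X$, the K\"unneth map $\Apl(X)^{\otimes r}\to\Apl(X^r)$ is a quasi-isomorphism.
\end{itemize}

All partitions are partitions of $\{1,\dots,k\}$. We write $\|P\|$ for the number of blocks of $P$, $P\leq Q$ if $P$ refines $Q$, and $\hat0$ for the partition into singletons. A \emph{graph} $T$ is a set of edges $ij$ with $1\leq i<j\leq k$, and $P(T)$ is the partition into its connected components. Given elements $x_{ij}$ of an algebra, $x_T$ denotes the product of the $x_{ij}$, $ij\in T$, in lexicographic order.

For a CDGA $C$, let $\pi_i^*\colon C\to C^{\otimes k}$ be the inclusion of the $i$-th factor. Then $C^{\otimes k}$ is a $\Sigma_k$-CDGA with $\sigma\pi_i^*=\pi^*_{\sigma(i)}$. Let $J_P\subset C^{\otimes k}$ be the differential ideal generated by the elements $\pi_i^*(c)-\pi_j^*(c)$, for $c\in C$ and $i,j$ in the same block of $P$. Multiplying the factors within each block gives
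$$C^{\otimes k}/J_P\cong C^{\otimes\|P\|}.$$
If $P=P(T)$, the differences with $ij\in T$ already generate $J_P$.

\section{The CDGA $F(A,k)$}\label{S:F}

Let $A$ be a \emph{connected Poincar\'e duality CDGA of dimension $m$}. Thus $A$ is a finite-dimensional non-negatively graded CDGA with $A^0=\Bk$, equipped with a linear form $\omega\colon A\to\Bk$, zero outside degree $m$, such that $\omega\circ d=0$ and the pairing $(a,b)\mapsto\omega(ab)$ is non-degenerate.

Put $B=A^{\otimes k}$. The form $\omega_k(a_1\otimes\dots\otimes a_k)=\prod_i\omega(a_i)$ is a trace on $B$, and its pairing is again non-degenerate. Hence
$$\theta:=\theta_{\omega_k}\colon B\to B^\vee$$
is an isomorphism of $\Sigma_k$-$B$-DGmodules.

Take homogeneous bases $\{a_\lambda\}$ and $\{a_\lambda^*\}$ of $A$ with $\omega(a_\lambda a_\nu^*)=\delta_{\lambda\nu}$. The \emph{diagonal class} is
$$\Delta=\sum_\lambda(-1)^{|a_\lambda|}a_\lambda\otimes a_\lambda^*\in(A\otimes A)^m.$$
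For $i\neq j$, let $\Delta_{ij}\in B$ be its image under $a\otimes b\mapsto\pi_i^*(a)\pi_j^*(b)$. Clearly $\sigma\Delta_{ij}=\Delta_{\sigma(i)\sigma(j)}$.

\begin{lemma}\label{L:Delta}
For distinct indices $i,j,l$ and for $a\in A$ we have
\begin{gather*}
d\Delta_{ij}=0,\qquad \pi_i^*(a)\Delta_{ij}=\pi_j^*(a)\Delta_{ij},\qquad \Delta_{ji}=(-1)^m\Delta_{ij},\\
\Delta_{ij}\Delta_{jl}=\Delta_{jl}\Delta_{li}=\Delta_{li}\Delta_{ij}.
\end{gather*}
\end{lemma}

\begin{proof}
For the first line we may take $k=2$. Let $\mu\colon A\otimes A\to A$ be the product. For all $\nu$ and all $b\in A$,
$$\omega_2\bigl(\Delta\cdot(a_\nu^*\otimes b)\bigr)=(-1)^{|a_\nu|+|a_\nu^*|}\omega(a_\nu^*b)=(-1)^m\omega(a_\nu^*b),$$
so $\theta(\Delta)=(-1)^m\omega\circ\mu$. The form $\omega\circ\mu$ vanishes on coboundaries, vanishes on the ideal $\ker\mu$, and is unchanged by composition with the swap of the two factors. As $\theta$ is an isomorphism of $\Sigma_2$-$B$-DGmodules, these three facts give the three identities. They imply $\Delta_{ij}\Delta_{jl}=\Delta_{il}\Delta_{jl}=\Delta_{jl}\Delta_{li}$, and a cyclic permutation of the indices gives the last equality.
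\end{proof}

\begin{defin}\label{D:F}
Let $\widetilde F=B\otimes\wedge(g_{ij}:i<j)$ be the free graded commutative $B$-algebra on generators of degree $m-1$, and put $g_{ji}=(-1)^mg_{ij}$. By Lemma \ref{L:Delta} it is a $\Sigma_k$-CDGA with $dg_{ij}=\Delta_{ij}$ and $\sigma g_{ij}=g_{\sigma(i)\sigma(j)}$. Let $I$ be the ideal generated by
\begin{itemize}
\item[(i)] $g_{ij}g_{jl}+g_{jl}g_{li}+g_{li}g_{ij}$ for $i<j<l$ (Arnold relations);
\item[(ii)] $(\pi_i^*(a)-\pi_j^*(a))g_{ij}$ for $i<j$ and $a\in A$ (symmetry relations);
\item[(iii)] $g_{ij}^2$ for $i<j$.
\end{itemize}
Then $F(A,k):=\widetilde F/I$.
\end{defin}

Proposition \ref{P:emb} will exhibit $I$ as the kernel of a morphism of $\Sigma_k$-CDGAs. In particular the differential and the action pass to $F(A,k)$.

For a partition $P$, let $B_P:=\{x\in B:xJ_P=0\}$. Since $J_P$ is an ideal and the pairing is non-degenerate, $xJ_P=0$ if and only if $\omega_k(xJ_P)=0$. In other words
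\begin{equation}\label{E:perp}
\theta(B_P)=(B/J_P)^\vee .
\end{equation}

\begin{lemma}\label{L:forest}
If $T$ is a forest and $P=P(T)$, then $x\mapsto\Delta_Tx$ induces a bijection $B/J_P\to B_P$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:Delta}, $\Delta_TJ_P=0$, so the map is well defined. Its source and target have the same dimension by \eqref{E:perp}, so it suffices to prove injectivity.

Let $v\in A^m$ satisfy $\omega(v)=1$. As $v$ kills all elements of positive degree, $(v\otimes1)\Delta=v\otimes v$, whence $\pi_i^*(v)\Delta_{ij}=\pi_i^*(v)\pi_j^*(v)$. Choose a root in each component of $T$, and let $u$ be the product of the $\pi_i^*(v)$ over the roots $i$. Working outwards from the roots, we get $\Delta_Tu=\pm v^{\otimes k}\neq0$. Now $u$ spans the top degree of the Poincar\'e duality algebra $B/J_P\cong A^{\otimes\|P\|}$, so it lies in every non-zero graded ideal of that algebra. The kernel of our map is a graded ideal not containing $u$, hence is zero.
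\end{proof}

\section{The Arnold algebra and an embedding of $F(A,k)$}\label{S:E}

Let $E$ be the exterior algebra on generators $e_{ij}=e_{ji}$ of degree $-1$, for $i\neq j$ in $\{1,\dots,k\}$, modulo the relations
$$e_{ij}e_{jl}+e_{jl}e_{li}+e_{li}e_{ij}=0\qquad(i,j,l\text{ distinct}).$$
The derivation with $de_{ij}=1$ sends the left-hand side to $(e_{jl}-e_{ij})+(e_{li}-e_{jl})+(e_{ij}-e_{li})=0$. So $E$ is a $\Sigma_k$-CDGA, with $\sigma e_{ij}=e_{\sigma(i)\sigma(j)}$.

Call a graph \emph{admissible} if each vertex is joined to at most one smaller vertex. Such a graph is a forest, since the largest vertex of a cycle has two smaller neighbors.

\begin{lemma}[Arnold]\label{L:basis}
Each $e_T\in E$ is a linear combination of monomials $e_{T'}$ with $T'$ admissible and $P(T')=P(T)$, and likewise for $g_T\in F(A,k)$. The $e_T$ with $T$ admissible are linearly independent.
\end{lemma}

\begin{proof}
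If $T$ contains $il$ and $jl$ with $i<j<l$, substitute $e_{il}e_{jl}=\pm e_{ij}e_{il}\pm e_{ij}e_{jl}$. Each resulting monomial either has a repeated edge, and vanishes, or has the same components as $T$ and a smaller sum of upper endpoints. The first claim follows by induction on this sum. The same argument applies to $g_T$.

For independence, map $E$ to the rational differential forms in $z_1,\dots,z_k$ by $e_{ij}\mapsto w_{ij}=d(z_i-z_j)/(z_i-z_j)$. The relations hold, because $x+y+z=0$ implies $dx\,dy=dy\,dz=dz\,dx$ and $\frac1{xy}+\frac1{yz}+\frac1{zx}=0$. A linear relation among the admissible $w_T$ reads $\alpha+\sum_{i<k}\beta_iw_{ik}=0$, where $\alpha$ and the $\beta_i$ are combinations of admissible monomials on the first $k-1$ vertices. Taking the coefficient of $dz_k$ gives $\sum_i\beta_i/(z_k-z_i)=0$. By uniqueness of partial fractions all $\beta_i$ vanish, hence so does $\alpha$, and we conclude by induction on $k$.
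\end{proof}

Let $E_P$ be the span of the $e_T$ with $P(T)=P$. By the lemma, the admissible ones form a basis of $E_P$, and $E=\bigoplus_PE_P$. We have $E_{\hat0}=\Bk$. Since $d$ deletes an edge, $dE_Q\subset\bigoplus_{P\leq Q}E_P$.

\begin{defin}
A \emph{system} is a complex $V$ with subcomplexes $V_P$, indexed by the partitions, such that $V_{\hat0}=V$ and $V_Q\subset V_P$ whenever $P\leq Q$. To it we attach the subcomplex
$$K(V):=\bigoplus_PE_P\otimes V_P\ \subset\ E\otimes V .$$
\end{defin}

Suppose that $V$ is a right $\Sigma_k$-$C$-DGmodule and that the $V_P$ are submodules with $\sigma V_P=V_{\sigma P}$. Then $K(V)$ is a $\Sigma_k$-$C$-DGsubmodule of $E\otimes V$, where $C$ acts on $V$ and $\Sigma_k$ acts diagonally. For example, $B$ with its ideals $B_P$ is such a system.

\begin{lemma}\label{L:inv}
Let $V,V'$ be systems and let $f\colon V\to V'$ be a chain map restricting to a quasi-isomorphism $V_P\to V'_P$ for every $P$. Then $1\otimes f\colon K(V)\to K(V')$ is a quasi-isomorphism.
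\end{lemma}

\begin{proof}
Filter both sides by word length in the $e_{ij}$. The filtrations are finite, and the associated graded map is the sum of the quasi-isomorphisms $(E_P,0)\otimes V_P\to(E_P,0)\otimes V'_P$.
\end{proof}

\begin{prop}\label{P:emb}
The $B$-algebra map
$$\Phi\colon\widetilde F\to E\otimes B,\qquad g_{ij}\mapsto e_{ij}\otimes\Delta_{ij},$$
is a morphism of $\Sigma_k$-CDGAs with kernel $I$ and image $K(B)$. Hence $F(A,k)\cong K(B)$ as $\Sigma_k$-$B$-DGmodules.
\end{prop}

\begin{proof}
We use Lemma \ref{L:Delta} throughout. The formula for $\Phi(g_{ij})$ holds for $i>j$ as well as for $i<j$, so $\Phi$ is equivariant. It commutes with $d$ because $d(e_{ij}\otimes\Delta_{ij})=1\otimes\Delta_{ij}$. It kills the symmetry relations because $\Delta_{ij}$ satisfies them, and it kills $g_{ij}^2$ because $e_{ij}^2=0$. Finally
$$\Phi(g_{ij}g_{jl}+g_{jl}g_{li}+g_{li}g_{ij})=(-1)^m(e_{ij}e_{jl}+e_{jl}e_{li}+e_{li}e_{ij})\otimes\Delta_{ij}\Delta_{jl}=0 .$$
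Thus $\Phi(I)=0$. Now consider
$$\bigoplus_{T\text{ admissible}}B/J_{P(T)}\longrightarrow F(A,k)\xrightarrow{\ \Phi\ }E\otimes B,$$
where the first map is $x\mapsto g_Tx$ on the summand indexed by $T$. That map is well defined by the symmetry relations, and onto by Lemma \ref{L:basis}. The composite is $x\mapsto\pm e_T\otimes\Delta_Tx$. By Lemmas \ref{L:forest} and \ref{L:basis} it is a bijection onto
$$\bigoplus_{T\text{ admissible}}e_T\otimes B_{P(T)}=K(B).$$
Therefore the second map is injective, with image $K(B)$.
\end{proof}

\section{Equivariant Lefschetz duality for the system of diagonals}\label{S:L}

Put $W=M^k$. Let $W_P\cong M^{\|P\|}$ be the set of points $x\in W$ with $x_i=x_j$ whenever $i$ and $j$ lie in the same block of $P$. Set
$$D=\bigcup_{P\neq\hat0}W_P,\qquad F=W\smallsetminus D=F(M,k).$$
A permutation $\sigma$ acts on $W$ by $(\sigma x)_{\sigma(i)}=x_i$, and on forms by $(\sigma^{-1})^*$. It multiplies the product orientation of $W$ by $\sgn(\sigma)^m$. Order the vertices of $M$ and give $W$ the usual product triangulation, in which each $W_P$ is a subcomplex.

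By (S1), $\Apl(W)^\vee$ is a system of $\Sigma_k$-$\Apl(W)$-DGmodules, with subcomplexes $\Apl(W_P)^\vee$. Define
$$\rho\colon K(\Apl(W)^\vee)\to\Apl(W,D)^\vee$$
to be the restriction of linear forms on the summand $E_{\hat0}\otimes\Apl(W)^\vee=\Apl(W)^\vee$, and zero on the other summands. It is equivariant and $\Apl(W)$-linear. It is a chain map because, for $P\neq\hat0$, the elements of $\Apl(W_P)^\vee$ vanish on $\Apl(W,D)$.

\begin{prop}\label{P:res}
The map $\rho$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
For a subcomplex $Y\subset W$, let $S(Y)$ be its simplicial chain complex over $\Bk$, with $p$-chains placed in degree $n-p$. We multiply the boundary operator by the sign, depending only on $p$, for which Stokes' formula makes $s\mapsto\int_s$ a chain map $S(Y)\to\Apl(Y)^\vee$. Then $S(W)$ is a system with subcomplexes $S(W_P)$, and we have a commutative square
$$\xymatrix{
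K(S(W))\ar[r]^-{\rho'}\ar[d]&S(W)/S(D)\ar[d]\\
K(\Apl(W)^\vee)\ar[r]^-{\rho}&\Apl(W,D)^\vee
}$$
where $\rho'$ is the quotient map on the summand $S(W)$ and zero on the others. The vertical maps are quasi-isomorphisms by (S2) and Lemma \ref{L:inv}, all the polyhedra being finite. As $\rho'$ is onto, it remains to show that its kernel is acyclic.

For a simplex $s$ of $W$, let $E(s)\subset E$ be the sub-CDGA generated by those $e_{ij}$ for which $x_i=x_j$ on all of $s$. It is the sum of the $E_P$ such that $s\subset W_P$. Hence, as graded vector spaces,
$$K(S(W))=\bigoplus_sE(s)\otimes s,\qquad\ker\rho'=\bigoplus_{s\subset D}E(s)\otimes s .$$
Filter the kernel by the dimension of $s$. This filtration is finite, and its associated graded complex is a sum of shifts of the $E(s)$ with $s\subset D$. Each of these contains some $e_{ij}$, so it is acyclic: every cocycle $y\in E(s)$ equals $d(e_{ij}y)$.
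\end{proof}

\begin{prop}\label{P:dual}
The $\Sigma_k$-$\Apl(W)$-DGmodules $\Apl(W,D)^\vee$ and $\Apl(F)$ are weakly equivalent.
\end{prop}

\begin{proof}
Let $L$ range over the compact subsets of $F$, and put
$$\Omega=\bigcup_L\Apl(W,W\smallsetminus L),\qquad\Omega_c=\bigcup_L\Apl(F,F\smallsetminus L).$$
These are $\Sigma_k$-stable differential ideals of $\Apl(W)$ and of $\Apl(F)$. Cohomology commutes with directed unions, so $H^*(\Omega_c)$ is the compactly supported cohomology $H_c^*(F)$. The restriction $\Omega\to\Omega_c$ is a quasi-isomorphism by excision. The inclusion $\Omega\to\Apl(W,D)$ is one too. Indeed, the sets $W\smallsetminus L$ are the open neighborhoods of $D$, and the subcomplex $D$ has arbitrarily small open neighborhoods that deformation retract onto it \cite[Proposition A.5]{Ha}.

Evaluation on the fundamental class $[F]$ is a linear form on the cocycles of $\Omega_c^n$. Extend it to any linear form $\epsilon'$ on $\Omega_c^n$, and set
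$$\epsilon=\frac1{k!}\sum_{\sigma\in\Sigma_k}\sgn(\sigma)^m\,\epsilon'\circ\sigma .$$
Since $\sigma[F]=\sgn(\sigma)^m[F]$, this form agrees with $\epsilon'$ on cocycles, and it is a trace on $\Omega_c$. In cohomology $\theta_\epsilon\colon\Apl(F)\to\Omega_c^\vee$ induces
$$H^p(F)\to\Hom(H_c^{n-p}(F),\Bk),\qquad\alpha\mapsto\langle\alpha\smile-,[F]\rangle .$$
Up to sign this is the transpose of the cap product with the fundamental class, $H_c^{n-p}(F)\to H_p(F)$. The latter is an isomorphism for every oriented $n$-manifold without boundary, by Poincar\'e duality \cite[Theorem 3.35]{Ha}. We obtain quasi-isomorphisms of $\Sigma_k$-$\Apl(W)$-DGmodules
\[\Apl(W,D)^\vee\quism\Omega^\vee\leftquism\Omega_c^\vee\leftquism\Apl(F).\qedhere\]
\end{proof}

\section{Models for configuration spaces}\label{S:main}

Let $M$ be a closed oriented triangulated manifold of dimension $m$, let $A$ be a connected Poincar\'e duality CDGA, and let
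$$\Apl(M)\xleftarrow{\ f\ }R\xrightarrow{\ h\ }A$$
be quasi-isomorphisms of CDGAs. The dimension of $A$ is the top degree of its cohomology, so it equals $m$. We have morphisms of $\Sigma_k$-CDGAs
$$\Apl(W)\xleftarrow{\ \kappa\ }R^{\otimes k}\xrightarrow{\ h^{\otimes k}\ }A^{\otimes k},\qquad\kappa(\pi_i^*(r))=\pr_i^*f(r),$$
where $\pr_i\colon W\to M$ is the $i$-th projection. Through them, modules over $\Apl(W)$ or over $A^{\otimes k}$ become modules over $R^{\otimes k}$.

\begin{thm}[Lambrechts--Stanley {\cite[Theorem 10.1]{LS}}]\label{T:main}
For every $k\geq1$, the $\Sigma_k$-$R^{\otimes k}$-DGmodules $F(A,k)$ and $\Apl(F(M,k))$ are weakly equivalent.
\end{thm}

\begin{proof}
For $C=A$ or $C=R$, regard $(C^{\otimes k})^\vee$ as a system with subcomplexes $(C^{\otimes k}/J_P)^\vee$. By Proposition \ref{P:emb} and \eqref{E:perp}, the map $(1\otimes\theta)\Phi$ gives an isomorphism $F(A,k)\cong K((A^{\otimes k})^\vee)$.

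If $i$ and $j$ lie in the same block of $P$, then $\pr_i=\pr_j$ on $W_P$. So $\kappa$ and $h^{\otimes k}$ induce maps of quotients
$$\Apl(W_P)\longleftarrow R^{\otimes k}/J_P\longrightarrow A^{\otimes k}/J_P .$$
With $r=\|P\|$, these are the maps $\Apl(M^r)\leftarrow R^{\otimes r}\to A^{\otimes r}$, which are quasi-isomorphisms by (S3) and the algebraic K\"unneth formula. Dualizing, and applying Lemma \ref{L:inv} and Proposition \ref{P:res}, we get quasi-isomorphisms of $\Sigma_k$-$R^{\otimes k}$-DGmodules
$$K((A^{\otimes k})^\vee)\quism K((R^{\otimes k})^\vee)\leftquism K(\Apl(W)^\vee)\quism\Apl(W,D)^\vee .$$
The last term is weakly equivalent to $\Apl(F(M,k))$ by Proposition \ref{P:dual}.
\end{proof}

\section{More general complements}

The argument does not require that all the diagonals be removed. Given a graph $\Gamma$, let $D_\Gamma\subset W$ be the union of the diagonals $\{x_i=x_j\}$ with $ij\in\Gamma$. Let $F(A,\Gamma)\subset F(A,k)$ be the sub-CDGA generated by $A^{\otimes k}$ and the $g_{ij}$ with $ij\in\Gamma$. Then $F(A,\Gamma)$ and $\Apl(W\smallsetminus D_\Gamma)$ are weakly equivalent $\operatorname{Aut}(\Gamma)$-$R^{\otimes k}$-DGmodules.

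To see this, let $E^\Gamma\subset E$ be the sub-CDGA generated by the $e_{ij}$ with $ij\in\Gamma$, and put $K^\Gamma(V)=\bigoplus_P(E^\Gamma\cap E_P)\otimes V_P$. If $e_T\neq0$, then by Lemma \ref{L:basis} the graph $T$ has as many edges and components as some forest, so it is a forest. Lemma \ref{L:forest} then shows that $\Phi$ identifies $F(A,\Gamma)$ with $K^\Gamma(B)$. In the proof of Proposition \ref{P:res}, the algebra $E^\Gamma\cap E(s)$ contains some $e_{ij}$ if $s\subset D_\Gamma$, and equals $\Bk$ otherwise. Sections \ref{S:L} and \ref{S:main} therefore apply with $K^\Gamma$, $D_\Gamma$ and $\operatorname{Aut}(\Gamma)$ in place of $K$, $D$ and $\Sigma_k$. Closely related complexes for these graph configuration spaces appear in \cite{BS,BM,Za}.

\end{document}
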